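\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof that Arboreal Ants Find\\ the Better of Two Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turtle ants maintain trails through the forest canopy with the help of an evaporating pheromone. Garg, Shiragur, Gordon and Charikar modeled these trails as a two-way flow that splits in proportion to pheromone and leaks at junctions. On two parallel paths, they proved that a constant flow settles on the path of smaller leakage, and that without leakage, a multiplicatively or additively growing flow settles on the shorter path. We give one elementary proof of all three statements, about a page long and with convergence rates. The main point is that when both paths are measured against a common threshold, the unknown division of the flow cancels and leaves an explicit contraction factor. The same proof covers leakage and growth acting together, as well as other growth laws.
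\end{abstract}

\section{Introduction}

Many living systems solve optimization problems although none of their members sees the whole instance. Models of these natural algorithms take a few lines to state, yet proofs that they converge tend to be long. Bird flocks \cite{chazelle} and slime molds \cite{bmv} are well-known examples. A short proof, where one exists, shows which features of a model are responsible for its behavior.

This note concerns the arboreal turtle ant, whose trails follow branches and vines. Field data indicate that these trails pass through few junctions \cite{field}. To account for this, Garg, Shiragur, Gordon and Charikar \cite{gsgc} introduced a flow model and proved two convergence theorems for it. We give a simpler proof of both.

\subsection{Summary of model and results}

Ants enter a graph at two terminals and walk in opposite directions. They mark the edges they use, choose among edges in proportion to the marks, and are sometimes lost at vertices. When the terminals are joined by two parallel paths, we prove the following.
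\begin{enumerate}
\item Constant incoming flow converges to the path of smaller leakage, exponentially fast (Theorem 1 of \cite{gsgc}).
\item Without leakage, growing incoming flow converges to the shorter path (Theorem 2 of \cite{gsgc}). The error bound is exponential for multiplicative growth and polynomial for additive growth.
\item Both results are instances of a single estimate, which allows leakage and growth to be present at once.
\end{enumerate}

The only earlier proof we know is the original one \cite[Appendices A.1 and A.2]{gsgc}. It treats leakage and growth separately and uses fourteen lemmas. We keep two of its ideas: following the worst pheromone ratio at the two terminals over one crossing time, and bounding the pheromone by the incoming flow. Our contribution is a direct comparison of the two paths, inequality \eqref{eq:compare}. It makes the most delicate part of the original proof unnecessary and lets one argument serve all three regimes. The induction that concludes the proof is the standard one for delay inequalities of Halanay type \cite{halanay,lif}. No result from these works is assumed.

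The two-path setting goes back to the double bridge experiments of Goss et al.\ \cite{goss}, and the model extends that of Chandrasekhar, Gordon and Navlakha \cite{cgn}. A separate line of work represents ants by successive reinforced random walks \cite{kms,mv,am}. There, each walk finishes before the next begins, so the travel delays that cause the difficulty here do not arise.

\section{The Model}\label{sec:model}

We recall the model of \cite{gsgc} for a graph made of two internally disjoint directed paths $P_1,P_2$ from $s$ to $d$. At each time $t=0,1,2,\dots$, forward flow $f(t)\ge0$ enters at $s$ and backward flow $b(t)\ge 0$ enters at $d$. Put $N(t)=f(t)+b(t)$. Let $p_i(t)$ and $q_i(t)$ be the pheromone levels on the first and last edges of $P_i$. The \emph{shares} of $P_i$ at $s$ and at $d$ are
\[
x_i(t)=\frac{p_i(t)}{p_1(t)+p_2(t)},\qquad y_i(t)=\frac{q_i(t)}{q_1(t)+q_2(t)}.
\]
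A time step has two parts.
\begin{enumerate}
\item \textbf{Flow movement}: Under the \emph{linear decision rule}, forward flow $f(t)x_i(t)$ crosses the first edge of $P_i$ at time $t$, and backward flow $b(t)y_i(t)$ crosses its last edge. Flow continues along its path at one edge per step. It loses a fraction $l_v\in[0,1]$ at each interior vertex $v$, and leaves the graph at the opposite terminal.
\item \textbf{Pheromone update}: An edge that has level $p$ at time $t$, and carries total flow $\phi$ in the two directions, has level $\delta(p+\phi)$ at time $t+1$. Here $\delta\in(0,1)$ is fixed.
\end{enumerate}
Let $\tau_i$ be the number of interior vertices of $P_i$, and let $\sigma_i$ be the product of $1-l_v$ over these vertices. Then $P_i$ has \emph{length} $\tau_i+1$ and \emph{leakage} $l_{P_i}=1-\sigma_i$. We write $\tau=\max(\tau_1,\tau_2)$ and $L=\tau+1$.

\begin{definition}
The dynamics \emph{converges to $P_1$} if
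\[
r(t):=\max\left\{\frac{p_2(t)}{p_1(t)},\ \frac{q_2(t)}{q_1(t)}\right\}\longrightarrow 0 .
\]
\end{definition}
Equivalently, the fractions $x_1(t)$ and $y_1(t)$ of the incoming flow that take $P_1$ both tend to $1$. This is the sense in which \cite{gsgc} proves that all the flow ends up on $P_1$.

\paragraph{Discussion of Modeling Assumptions.}
The initial pheromone levels and the flow initially inside the graph are arbitrary nonnegative numbers, except that the theorems require positive pheromone on $P_1$. Since $p_1(t)\ge\delta^tp_1(0)$ and $q_1(t)\ge\delta^tq_1(0)$, the ratio $r(t)$ is then finite at all times. As in the proofs of \cite{gsgc}, the better path is strictly better and flow enters at both terminals.

\section{Results}\label{sec:results}

We state the theorems here and prove them in full in the supplementary material. Throughout, the graph and the dynamics are those of Section \ref{sec:model}. Implied constants may depend on the instance, but not on $t$.

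\subsection{Convergence to the Minimum Leakage Path and the Shortest Path}

\paragraph{Constant flow.} When the incoming flow is steady, leakage decides the outcome, whatever the two lengths are.

\begin{theorem}[{\cite[Theorem 1]{gsgc}}]\label{thm:leak}
Suppose that the initial pheromone is positive on $P_1$, that $l_{P_1}<l_{P_2}$, and that $f$ and $b$ are positive constants. Then the dynamics converges to $P_1$, and $r(t)=O(e^{-\kappa t})$ for some $\kappa>0$.
\end{theorem}

\paragraph{Increasing flow.} When the incoming flow grows and nothing leaks, length decides the outcome.

\begin{theorem}[{\cite[Theorem 2]{gsgc}}]\label{thm:grow}
Suppose that the initial pheromone is positive on $P_1$, that $P_1$ is shorter than $P_2$, and that $l_{P_1}=l_{P_2}=0$. Then the dynamics converges to $P_1$ in each of the following cases.
\begin{enumerate}
\item \textbf{Multiplicative increase:} $f(t)=\alpha^tf(0)$ and $b(t)=\alpha^tb(0)$, with $\alpha>1$ and $f(0),b(0)>0$. In this case $r(t)=O(e^{-\kappa t})$ for some $\kappa>0$.
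\item \textbf{Additive increase:} $f(t)=f(0)+\alpha t$ and $b(t)=b(0)+\alpha t$, with $\alpha>0$. In this case $r(t)=O(t^{-\kappa})$ with $\kappa=(1-\delta)(\tau_2-\tau_1)/(4L)$.
\end{enumerate}
\end{theorem}

\subsection{General Flows}

If all the backward flow took $P_i$, the amount crossing into $s$ at time $t$ would be $\sigma_i\,b(t-\tau_i)$. Smaller leakage makes this amount larger. So does a shorter path when $b$ is growing. This is all that the proof needs to know about leakage and length.

\begin{theorem}\label{thm:general}
Suppose that the initial pheromone is positive on $P_1$, and that $f$ and $b$ are non-decreasing and not identically zero. Let $\eta(1)\ge\eta(2)\ge\dots\ge0$ satisfy, for all large $t$,
\begin{equation}\label{eq:adv}
\sigma_1h(t-\tau_1)-\sigma_2h(t-\tau_2)\ \ge\ \eta(t)N(t)\qquad\text{for both } h=f \text{ and } h=b.
\end{equation}
Then
\[
r(t)=O\left(\exp\Big(-\frac{1-\delta}{2L}\sum_{u=1}^{t}\eta(u)\Big)\right).
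\]
In particular, the dynamics converges to $P_1$ if $\sum_u\eta(u)=\infty$.
\end{theorem}

\section{Proof Ideas}

The next pheromone level on the first edge of $P_i$ is proportional to
\[
K\,x_i(t)+g_i\,y_i(t-\tau_i),
\]
where $K$ is the same for both paths and $g_1\ge g_2$. The obstacle is that $y_1$ and $y_2$ are read at different times, so they need not add up to one.

The proof in \cite{gsgc} begins by bounding the quotient of these two delayed shares. This yields a gain factor that still involves the shares of $P_2$ at two different times, both of which tend to zero. Showing that the gain stays large enough then takes three auxiliary ratios, a lemma relating them, and a further chain of estimates.

We never compare the delayed shares with each other. If $r\le R$ over the last $L$ steps, then every recent share of $P_1$ is at least $1/(1+R)$, and every recent share of $P_2$ is at most $R/(1+R)$. It no longer matters when a share is read. The two new levels are at least $(K+g_1)/(1+R)$ and at most $(K+g_2)R/(1+R)$, up to the common factor $\delta$, so the new ratio is at most
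\[
\frac{K+g_2}{K+g_1}\,R .
\]
No share appears in this factor. Evaporation keeps $K$ within a constant multiple of the incoming flow, and one induction finishes the proof.

\section{Discussion}

Garg et al.\ ask what happens when leakage and growth act together, and when the rate of growth is not fixed. Theorem \ref{thm:general} gives some answers on two paths. With leakage and multiplicative growth, Appendix \ref{app:cases} shows that the path with the larger value of $\sigma_i\alpha^{-\tau_i}$ wins, provided it starts with positive pheromone. Growth by a factor $\alpha$ thus acts like an extra loss of a fraction $1-1/\alpha$ at every vertex.

Theorem \ref{thm:grow} also extends to every flow $f=b$ that is positive, increasing, concave and unbounded, such as $\sqrt{t+1}$ or $\log(t+2)$. Indeed, by concavity the sequence
\[
\eta(t)=\frac{f(t+1)-f(t)}{2f(t)}\ \ge\ \frac12\log\frac{f(t+1)}{f(t)}
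\]
is non-increasing and satisfies \eqref{eq:adv}, and its sum diverges by telescoping.

The argument does use that $P_1$ has a single competitor. The shares of several competitors would be read at different times, and their sum could exceed $R/(1+R)$. We make no claim about the conjecture of \cite{gsgc} for general graphs.

\begin{thebibliography}{99}

\bibitem{am} W. Armfield and C. Mailler. The forward-loop-erased ants walk. arXiv:2610.18453, 2026.

\bibitem{bmv} V. Bonifaci, K. Mehlhorn and G. Varma. Physarum can compute shortest paths. \emph{Journal of Theoretical Biology} 309, 2012.

\bibitem{cgn} A. Chandrasekhar, D. M. Gordon and S. Navlakha. A distributed algorithm to maintain and repair the trail networks of arboreal ants. \emph{Scientific Reports} 8:9297, 2018.

\bibitem{field} A. Chandrasekhar, J. A. R. Marshall, C. Austin, S. Navlakha and D. M. Gordon. Better tired than lost: Turtle ant trail networks favor coherence over short edges. \emph{PLoS Computational Biology} 17(10):e1009523, 2021.

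\bibitem{chazelle} B. Chazelle. Natural algorithms. In \emph{Proceedings of SODA}, 2009.

\bibitem{gsgc} S. Garg, K. Shiragur, D. M. Gordon and M. Charikar. Distributed algorithms from arboreal ants for the shortest path problem. \emph{Proceedings of the National Academy of Sciences} 120:e2207959120, 2023. Numbering follows arXiv:2011.14722.

\bibitem{goss} S. Goss, S. Aron, J.-L. Deneubourg and J. M. Pasteels. Self-organized shortcuts in the Argentine ant. \emph{Naturwissenschaften} 76:579--581, 1989.

\bibitem{halanay} A. Halanay. \emph{Differential Equations: Stability, Oscillations, Time Lags}. Academic Press, 1966.

\bibitem{kms} D. Kious, C. Mailler and B. Schapira. Finding geodesics on graphs using reinforcement learning. arXiv:2010.04820, 2020.

\bibitem{lif} E. Liz, A. Ivanov and J. B. Ferreiro. Discrete Halanay-type inequalities and applications. \emph{Nonlinear Analysis} 55, 2003.

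\bibitem{mv} C. Mailler and Z. Varin. The two-nest ants process on triangle-series-parallel graphs. arXiv:2601.22855, 2026.

\end{thebibliography}

\newpage
\begin{center}
\textbf{\LARGE Supplementary Material}
\end{center}
\appendix

\section{Proof of Convergence}

\subsection{General flows (Theorem \ref{thm:general})}

Put $c=(1-\delta)/2$, and for $t\ge\tau$ let $R(t)=\max_{t-\tau\le u\le t}r(u)$.

\paragraph{Step 1: comparing the paths.}
Fix $t\ge\tau$, and write $S(t)=p_1(t)+p_2(t)$, $K=S(t)+f(t)$, $g_i=\sigma_i b(t-\tau_i)$ and $R=R(t)$. At time $t$, the first edge of $P_i$ holds pheromone $S(t)x_i(t)$. It carries forward flow $f(t)x_i(t)$, and backward flow $g_iy_i(t-\tau_i)$ that left $d$ at time $t-\tau_i$. Hence
\begin{equation}\label{eq:rec}
p_i(t+1)=\delta\big(Kx_i(t)+g_i\,y_i(t-\tau_i)\big).
\end{equation}
At each terminal, at each of the times $t-\tau,\dots,t$, the two shares sum to $1$ and the second is at most $R$ times the first. So the share of $P_1$ is at least $1/(1+R)$, and that of $P_2$ is at most $R/(1+R)$. Substituting in \eqref{eq:rec},
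\begin{equation}\label{eq:compare}
\frac{p_2(t+1)}{p_1(t+1)}\ \le\ \frac{(K+g_2)\,R/(1+R)}{(K+g_1)/(1+R)}\ =\ \Big(1-\frac{g_1-g_2}{K+g_1}\Big)R .
\end{equation}

\paragraph{Step 2: evaporation.}
Since $g_i\le b(t)$, summing \eqref{eq:rec} over $i$ gives $S(t+1)\le\delta(S(t)+2N(t))$. As $N$ is non-decreasing, it follows that
\[
S(t)\le\delta^{t-\tau}S(\tau)+\frac{2\delta}{1-\delta}N(t).
\]
For large $t$ the first term is at most $N(t)$, and then
\[
K+g_1\le S(t)+N(t)\le\Big(2+\frac{2\delta}{1-\delta}\Big)N(t)=\frac{N(t)}{c}.
\]
By \eqref{eq:adv}, $g_1-g_2\ge\eta(t)N(t)$ for large $t$. The factor in \eqref{eq:compare} is therefore at most $1-c\eta(t)\le e^{-c\eta(t)}$. The same argument applies at $d$, with $(p,x,f)$ and $(q,y,b)$ exchanged. Thus there is a time $T\ge L$ such that
\begin{equation}\label{eq:contract}
r(t+1)\le e^{-c\eta(t)}R(t)\qquad\text{for all }t\ge T.
\end{equation}

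\paragraph{Step 3: induction.}
We claim that for all $t\ge T-\tau$,
\begin{equation}\label{eq:bound}
r(t)\ \le\ \rho(t):=R(T)\exp\Big(-\frac cL\sum_{T\le u<t}\eta(u+L)\Big).
\end{equation}
For $t\le T$ the sum is empty and the claim holds by the definition of $R(T)$. Suppose it holds up to some time $t\ge T$. Then $R(t)\le\rho(t-\tau)$, because $\rho$ is non-increasing. Passing from $\rho(t-\tau)$ to $\rho(t+1)$ adds at most $L$ terms to the sum. Each has $u+L>t$, and so is at most $\eta(t)$. By \eqref{eq:contract},
\[
r(t+1)\le e^{-c\eta(t)}\rho(t-\tau)\le\rho(t+1).
\]
This proves \eqref{eq:bound}. The sum there contains all of $\eta(1),\dots,\eta(t)$ except those with index below $T+L$, so the theorem follows. \qed

\subsection{Constant and increasing flow (Theorems \ref{thm:leak} and \ref{thm:grow})}\label{app:cases}

Let $f(t)=\alpha^tf(0)$ and $b(t)=\alpha^tb(0)$, with $\alpha\ge1$ and $f(0),b(0)>0$. Then \eqref{eq:adv} holds for all $t\ge L$ with the constant
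\[
\eta=\frac{\min(f(0),b(0))}{N(0)}\,\big(\sigma_1\alpha^{-\tau_1}-\sigma_2\alpha^{-\tau_2}\big),
\]
provided that the last factor is positive. It is positive in Theorem \ref{thm:leak}, where $\alpha=1$ and $\sigma_1>\sigma_2$. It is also positive in the multiplicative case of Theorem \ref{thm:grow}, where $\alpha>1$, $\sigma_1=\sigma_2=1$ and $\tau_1<\tau_2$. Theorem \ref{thm:general} gives both statements with $\kappa=(1-\delta)\eta/(2L)$.

In the additive case, the left side of \eqref{eq:adv} equals $\alpha(\tau_2-\tau_1)$. We take
\[
\eta(t)=\frac{\alpha(\tau_2-\tau_1)}{N(0)+2\alpha t},\qquad\text{so that}\qquad \sum_{u=1}^t\eta(u)=\frac{\tau_2-\tau_1}{2}\log t+O(1).
\]
Theorem \ref{thm:general} gives $r(t)=O\big(t^{-(1-\delta)(\tau_2-\tau_1)/(4L)}\big)$. \qed

\paragraph{Remark (explicit times).}
The proof also yields explicit bounds of the kind given in the supplement of \cite{gsgc}. In all three regimes \eqref{eq:adv} holds from time $L$ on, so Step 1, applied at both terminals, gives $R(T)\le R(L)$. By Step 2, we may take $T$ to be the first $t\ge L$ with
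\[
\delta^{t-\tau}\max\{p_1(\tau)+p_2(\tau),\ q_1(\tau)+q_2(\tau)\}\le N(L).
\]
This makes \eqref{eq:bound} fully explicit. For example, when $\eta$ is constant and $0<\epsilon\le R(L)$, at least a fraction $1-\epsilon$ of the flow entering at each terminal takes $P_1$ at all times
\[
t\ \ge\ T+\frac{2L}{(1-\delta)\eta}\,\log\frac{R(L)}{\epsilon}.
\]

\end{document}
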